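\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tw}{\mathcal{T}_n}
\newcommand{\Un}{\mathcal{U}_n}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\oddn}{\boxed{\text{Odd } n}}
\newcommand{\evenn}{\boxed{\text{Even } n}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\charac}{char}

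\begin{document}

\title[Integrability of the pentagram map in every characteristic]
{A Short Proof of the Algebraic Integrability of the Pentagram Map in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinreich, extending a theorem of Soloviev over $\C$, showed that in characteristic different from $2$ the pentagram map on twisted polygons, or its second iterate, is birationally conjugate to a translation on a family of Jacobians. We give a short, self-contained proof that also covers characteristic $2$. A general line bundle on a smooth curve in $\PP^1\times\PP^1$ determines a sequence of complete quadrilaterals. These display a twisted polygon together with its pentagram image, and the translation can be read off without any formula for the map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Schwartz's pentagram map \cite{Sch92} replaces a plane polygon by the polygon that its shortest diagonals cut out. The purpose of this paper is to derive its algebraic complete integrability directly from the Riemann--Roch theorem. Throughout, $k$ is an algebraically closed field of arbitrary characteristic and $n\ge 4$.

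\begin{defn}\label{def_polygon}
A \emph{twisted $n$-gon} is a sequence $(v_i)_{i\in\Z}$ in $\PP^2$ such that
\begin{itemize}
\item $v_{i+n}=Mv_i$ for all $i$ and some $M\in\PGL_3$, and
\item among five consecutive vertices $v_i,\dots,v_{i+4}$, the only triple allowed to be collinear is $v_i,v_{i+2},v_{i+4}$.
\end{itemize}
Recording $(v_1,\dots,v_n,M)$ makes the set $\Un$ of twisted $n$-gons an open subvariety of $(\PP^2)^n\times\PGL_3$. The \emph{moduli space} is $\Tw=\Un/\PGL_3$. The \emph{pentagram map} $f\colon\Tw\dashrightarrow\Tw$ is induced by $v\mapsto v'$, where
\[
v'_i=\overline{v_{i-1}v_{i+1}}\cap\overline{v_iv_{i+2}}.
\]
\end{defn}

\begin{thm}\label{thm_main}
Let $k$ be any algebraically closed field.
\begin{enumerate}
\item The geometric quotient $\Tw$ exists and is isomorphic to $(\PP^1\smallsetminus\{0,1,\infty\})^{2n}$. In particular, it is rational of dimension $2n$.
\item There are a smooth proper morphism of varieties $\cA\to S$, a birational map $\delta\colon\Tw\dashrightarrow\cA$, and an automorphism $\sigma$ of $\cA$ over $S$ such that
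\[
f=\delta^{-1}\circ\sigma\circ\delta .
\]
Thus $\delta$ identifies the fibers of $\cA\to S$ with invariant subvarieties of $f$.
\item These objects have the following form.
\begin{itemize}
\item $\oddn$: $\cA\to S$ is a family of Jacobians of dimension $n-1$, and $\sigma$ is translation by a section.
\item $\evenn$: $\cA=\tS\times_S\cJ$, where $\tS\to S$ is an \'etale double cover and $\cJ\to S$ is a family of Jacobians of dimension $n-2$. So each fiber of $\cA\to S$ is a pair of Jacobians. The map $\sigma$ interchanges the two members of each pair, and $\sigma^2$ is translation by a section of $\cJ\to S$.
\end{itemize}
\end{enumerate}
\end{thm}

This is the main theorem of Weinreich \cite{Wei}, who proves (2) and (3) for $\charac k\neq2$ and expects them to hold in characteristic $2$. The complex case goes back to Soloviev \cite{Sol}. We use no result from either paper.

\subsection{Sketch of proof of Theorem \ref{thm_main}}
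Twisted polygons are classified by the periodic coefficients of a recurrence
\[
V_{i+3}=V_{i+2}+p_iV_{i+1}+q_iV_i ,
\]
and this gives (1). For the rest, we construct $\delta^{-1}$. We take a smooth curve $\Gamma\subset\PP^1\times\PP^1$ of bidegree $(\lceil n/2\rceil,3)$ with a few marked points, and a general line bundle $L$ on it. A suitable twist of $L$ has a projective plane of sections, and vanishing at each of four marked points defines four lines in that plane. Of the six points where these lines meet, four are consecutive vertices of a polygon. A fifth is a vertex of the pentagram image (Figure \ref{fig_quad}). The divisors labelling the old and new vertices differ by two marked points, and this difference is the translation.

Finally, $\Gamma$ and $L$ are defined over the field generated by the $p_i$ and $q_i$, since they are given by the eigenvalues and eigenvectors of a $3\times3$ matrix. A count of dimensions then shows that the construction is birational.

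\subsection{Road map}
Section \ref{sect_related} credits earlier work. Section \ref{sect_moduli} proves part (1) of Theorem \ref{thm_main}, Section \ref{sect_curve} introduces the curves, and Section \ref{sect_transform} proves parts (2) and (3).

\section{Related work}\label{sect_related}

Liouville--Arnold integrability on twisted polygons is due to Ovsienko, Schwartz, and Tabachnikov \cite{OST}, building on Schwartz's invariants and scaling symmetry \cite{Sch08}. Soloviev \cite{Sol} found a Lax representation, the spectral curve, and the motion on its Jacobian. He used series expansions of eigenvectors to build the direct and inverse spectral transforms. Weinreich \cite{Wei} constructed $\Tw$ by geometric invariant theory and carried Soloviev's argument to characteristic $p\neq 2$. There the genus is found by resolving the singularities of a plane model and applying the Riemann--Hurwitz formula to test curves that depend on $p$. He also identified the role of the markings for even $n$. Our curve is theirs in different coordinates.

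The closest antecedent of our method is Fock's solution \cite{Fock} of the inverse spectral problem for the dimer integrable systems of Goncharov and Kenyon \cite{GK}. These systems include the pentagram map \cite{FM}. Our spaces $H(E)$, their dimension formula, and the linear relations that it forces are a special case of Fock's construction, and our divisors $E_i$ are an instance of his discrete Abel map. Fock works over $\C$ and checks compatibility with cluster mutations by theta functions and Fay's identity. A rational form of the inverse map is given in \cite{GGK}.

The passage between line bundles and difference operators goes back to Krichever \cite{Kri} and van Moerbeke--Mumford \cite{vMM}, and was used over finite fields in \cite{DBK}. The normalized recurrence above comes from Gekhtman, Shapiro, Tabachnikov, and Vainshtein \cite{GSTV}. Izosimov \cite{Izo} treats pentagram maps systematically through difference operators. Complete quadrilaterals are a familiar model for the Hirota equation \cite{KS,Dol}.

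The simplification here comes from three steps. The model in $\PP^1\times\PP^1$ is smooth, so its genus is known at once in every characteristic. Restricting sections to one fiber of $\Gamma\to\PP^1$ produces the polygon itself, so the dynamics is an incidence statement and needs no Lax equation, dimer model, or theta function. Birationality is proved by a field-of-definition argument, which also rules out inseparability and needs no local expansions of eigenvectors.

\section{The moduli space of twisted \texorpdfstring{$n$}{n}-gons}\label{sect_moduli}

Let $\Un'\supset\Un$ be the open subvariety of $(\PP^2)^n\times\PGL_3$ obtained by weakening the second condition of Definition \ref{def_polygon}: we ask only that any four consecutive vertices be in general position. The following construction works over every field containing $k$.

\begin{prop}\label{prop_moduli}
Every $v\in\Un'$ has a lift to vectors $V_i$, unique up to a common scalar, such that
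\begin{equation}\label{eq_rec}
V_{i+3}=V_{i+2}+p_iV_{i+1}+q_iV_i\qquad(i\in\Z)
\end{equation}
for some scalars $p_i,q_i$. These scalars are nonzero and $n$-periodic, and
\[
\Un'\to\PGL_3\times\Gm^{2n},\qquad v\mapsto\bigl([V_0\,V_1\,V_2],\,(p,q)\bigr)
\]
is an isomorphism. It is equivariant for left multiplication on the first factor.
\end{prop}

\begin{proof}
For an arbitrary lift, $V_{i+3}$ is a combination of $V_{i+2},V_{i+1},V_i$ with nonzero coefficients. Requiring the coefficient of $V_{i+2}$ to be $1$ fixes the scale of $V_{i+3}$ relative to that of $V_{i+2}$. This gives existence and uniqueness. If $\hat M$ is a matrix for $M$, then $(\hat M^{-1}V_{i+n})_i$ is another such lift, so $p$ and $q$ are $n$-periodic.

Conversely, take a basis $V_0,V_1,V_2$ and nonzero $n$-periodic $p_i,q_i$. Solving \eqref{eq_rec} in both directions gives a sequence in which any three of four consecutive vectors are independent. The linear map sending $V_j$ to $V_{j+n}$ for $j=0,1,2$ does so for all $j$, by periodicity. The two constructions are inverse to each other and equivariant. Both are morphisms, by Cramer's rule.
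\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Modulo $V_i$, in the basis $V_{i+1},V_{i+2}$, we have
\[
V_{i+1}\equiv(1,0),\qquad V_{i+3}\equiv(p_i,1),\qquad V_{i+4}\equiv(p_i+q_{i+1},\,1+p_{i+1}).
\]
So $v_i,v_{i+1},v_{i+4}$ are collinear exactly when $p_{i+1}=-1$, and $v_i,v_{i+3},v_{i+4}$ are collinear exactly when $q_{i+1}=p_ip_{i+1}$. These are the only triples forbidden in $\Un$ but not in $\Un'$. Hence $\Un\cong\PGL_3\times\Tw$, where $\Tw\subset\Gm^{2n}$ is the open set on which none of the coordinates $-p_i$ and $q_{i+1}/(p_ip_{i+1})$ equals $1$. The projection to $\Tw$ is a geometric quotient.
\end{proof}

\section{The geometry of the spectral curve}\label{sect_curve}

Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Consider the polynomials
\[
P(z,u)=z^mu^3-a(z)u^2+z^\epsilon\bigl(b(z)u-c\bigr),
\]
where $a(z)=1+a_1z+\dots+a_mz^m$ and $b(z)=b_0+b_1z+\dots+b_mz^m$. Their coefficients $a_j,b_j,c$ form an affine space $\A^{2m+2}$. We regard $P$ as a form of bidegree $(m+\epsilon,3)$ and let $\Gamma\subset\PP^1\times\PP^1$ be its zero scheme. On the four coordinate lines, $P$ restricts as follows. The first two columns are forms of degree $3$, and the last two have degree $m+\epsilon$.
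\begin{equation}\label{eq_table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & z=0 & z=\infty & u=0 & u=\infty\\ \hline
n\text{ odd} & -u^2 & b_mu & -cz & z^m\\
n\text{ even} & -(u^2-b_0u+c) & u(u^2-a_mu+b_m) & -c & z^m
\end{array}
\end{equation}
Let $S_0\subset\A^{2m+2}$ be the open set where $\Gamma$ is smooth, $b_mc\ne0$, and, for even $n$, each of the two quadratics in \eqref{eq_table} has distinct roots.

\begin{prop}\label{prop_curve}
The set $S_0$ is nonempty. The curves over $S_0$ are geometrically connected, of genus
\[
g=\begin{cases}n-1,& n\text{ odd},\\ n-2,& n\text{ even}.\end{cases}
\]
\end{prop}

\begin{proof}
The conditions other than smoothness define a nonempty open set. On that set, each point of $\Gamma$ on a coordinate line is a simple zero of at least one of the forms in \eqref{eq_table}, so it is a smooth point of $\Gamma$.

Now fix a point of $\Gm^2$. The $1$-jets of $1,u,zu$ are linearly independent there, as their determinant is $\pm u$. The coefficients $c,b_0,b_1$ multiply these three monomials, up to the units $\pm z^\epsilon$. So being singular at the chosen point imposes three independent affine-linear conditions on $P$. The point varies in a surface, so the curves singular somewhere in $\Gm^2$ lie in a proper closed subset of $\A^{2m+2}$. Thus $S_0\neq\emptyset$.

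A smooth curve of bidegree $(d,e)$ with $d,e\geq1$ is connected of genus $(d-1)(e-1)$ \cite[Exercise III.5.6 and Example V.1.5.2]{Har}. Here this gives $g=2(m+\epsilon-1)$.
\end{proof}

\begin{defn}
The \emph{marked points} of $\Gamma$ are its points on the coordinate lines. Two of them are $O=(0,\infty)$ and $W=(\infty,0)$. We name the others, and define the varieties $\tS$ and $S$, as follows.
\begin{itemize}
\item $\oddn$: Put $Q_0=Q_1=(0,0)$ and $R_0=R_1=(\infty,\infty)$. Let $\tS=S=S_0$.
\item $\evenn$: Put $Q_j=(0,\kappa_j)$ and $R_j=(\infty,\rho_j)$ for $j=0,1$, where
\[
u^2-b_0u+c=(u-\kappa_0)(u-\kappa_1),\qquad u^2-a_mu+b_m=(u-\rho_0)(u-\rho_1).
\]
Let $S\to S_0$ be the \'etale double cover that orders $\kappa_0,\kappa_1$. Let $\tS\to S$ be the \'etale double cover that also orders $\rho_0,\rho_1$.
\end{itemize}
The indices of $Q_i$ and $R_i$ are read modulo $2$. A \emph{boundary divisor} is an integer combination of marked points.
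\end{defn}

In both cases $\tS$ is a nonempty open subset of an affine space of dimension $2m+2$. For even $n$, its coordinates are $\kappa_0,\kappa_1,\rho_0,\rho_1$ and the $a_j,b_j$ with $0<j<m$. The marked points are sections over $\tS$, and for each $i$ the four points $O,W,Q_i,R_i$ are distinct.

Set $w=z^mu$. From \eqref{eq_table} we read off $\dv u=m(W-O)+\epsilon(Q_0-R_0)$ and
\begin{equation}\label{eq_div}
\dv z=O+Q_0+Q_1-W-R_0-R_1,\qquad
\dv w=\sum_{j=0}^{n-1}(Q_j-R_j),\qquad w(O)=1 .
\end{equation}
The last equality holds because $w=a(z)-z^\epsilon\bigl(b(z)u^{-1}-cu^{-2}\bigr)$ on $\Gamma$.

\section{The spectral transform}\label{sect_transform}

\subsection{Spectral data}
We use the following standard facts \cite[8.1/4, 9.3/1, 9.4/4]{BLR}. Let $X\to Y$ be a smooth projective family of geometrically connected curves of genus $g$, with a section. Then $\Pic^d_{X/Y}$ is a smooth proper $Y$-scheme with geometrically irreducible fibers of dimension $g$. It commutes with base change and carries a universal line bundle. Its points over a field $F$ are the pairs consisting of a point $y\in Y(F)$ and an isomorphism class of line bundles of degree $d$ on $X_y$. The fibers of $\Pic^0_{X/Y}$ are the Jacobians.

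Let
\[
\cA=\Pic^g_{\Gamma/\tS}.
\]
This variety is irreducible, and
\begin{equation}\label{eq_dim}
\dim\cA=(2m+2)+2(m+\epsilon-1)=2n .
\end{equation}
Let $F\supset k$ be a field and let $(s,L)\in\cA(F)$. We write $\Gamma$ for the curve $\Gamma_s$ over $F$. For a boundary divisor $E$, put
\[
H(E)=H^0(\Gamma,L(E)),
\]
viewed as a space of rational sections of $L$. Call $(s,L)$ \emph{nonspecial} if $H(E)=0$ for every boundary divisor $E$ of degree $-1$. Let $Z_t$ be the fiber $z=t$ of $\Gamma$. It is a divisor of degree $3$, possibly nonreduced.

\begin{lemma}\label{lem_RR}
The generic point of $\cA$ is nonspecial. For any nonspecial $(s,L)$, the following hold.
\begin{enumerate}
\item If $E$ is a boundary divisor with $\deg E\ge-1$, then $\dim H(E)=\deg E+1$.
\item If $G$ is a boundary divisor of degree $2$, then $L(G)$ has no base points, and restriction $H(G)\to H^0(Z_1,L|_{Z_1})$ is an isomorphism.
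\end{enumerate}
\end{lemma}

\begin{proof}
Fix $E$ of degree $-1$. On a curve of genus $g$, the effective classes of degree $g-1$ form a family of dimension at most $g-1$. So $H(E)=0$ at some point of $\cA$, and hence at the generic point, by semicontinuity.

(1) By Riemann--Roch, $\chi(L(E))=\deg E+1$. Therefore $H^1(L(E))=0$ in degree $-1$, and this vanishing persists when we add copies of $O$ to $E$.

(2) We may assume that $F$ is algebraically closed. Each $Z_t$ is linearly equivalent to the boundary divisor $Z_0$, so $H^0(L(G-Z_t))=0$. The restriction $H(G)\to H^0(Z_t,L(G)|_{Z_t})$ is therefore an injective map between spaces of dimension $3$, hence bijective. Every point lies in some $Z_t$, and $Z_1$ contains no marked point, so both claims follow.
\end{proof}

\subsection{From a line bundle to a polygon}
Fix a nonspecial $(s,L)\in\cA(F)$. Our polygon will lie in the projective plane of lines in $H^0(Z_1,L|_{Z_1})$. If $E$ is a boundary divisor of degree $0$, then $H(E)\subset H(E+2O)$ restricts to such a line, by Lemma \ref{lem_RR}. Call this point $v(E)$. Since $H(E-\dv z)=zH(E)$ and $z=1$ on $Z_1$, we have
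\begin{equation}\label{eq_z}
v(E-\dv z)=v(E).
\end{equation}

Define boundary divisors $E_i$ of degree $0$, for $i\in\Z$, by
\[
E_0=0,\qquad E_{i+1}=E_i+R_i-Q_i .
\]
By \eqref{eq_div},
\begin{equation}\label{eq_E}
E_{i+2}+W=E_i+O-\dv z,\qquad E_{i+n}=E_i-\dv w .
\end{equation}
The point $O$ does not occur in $E_i$, and $H(E_i-O)=0$. So, after trivializing the fiber of $L$ at $O$, we may let $\psi_i$ be the generator of $H(E_i)$ with $\psi_i(O)=1$. Since $w(O)=1$, the second equality in \eqref{eq_E} gives
\begin{equation}\label{eq_bloch}
\psi_{i+n}=w\psi_i .
\end{equation}

\begin{prop}\label{prop_polygon}
There are unique scalars $p_i,q_i\in F$ with
\begin{equation}\label{eq_psi}
\psi_{i+3}=\psi_{i+2}+z(p_i\psi_{i+1}+q_i\psi_i),
\end{equation}
and they are nonzero and $n$-periodic. The points $v_i=v(E_i)$ form an element of $\Un'(F)$ with coordinates $(p,q)$, and
\begin{equation}\label{eq_diag}
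\overline{v_iv_{i+2}}\cap\overline{v_{i+1}v_{i+3}}=v(E_i+O-Q_i).
\end{equation}
\end{prop}

\begin{proof}
Consider the divisor of degree $2$
\[
G_i=E_{i+2}+W+R_i=E_i+O+R_i-\dv z .
\]
For $X\in\{O,W,Q_i,R_i\}$, let $\ell_X$ be the line $\PP H(G_i-X)$ in the plane $\PP H(G_i)$. By Lemma \ref{lem_RR}(1), two of these lines $\ell_X,\ell_Y$ meet in the single point $\PP H(G_i-X-Y)$, and no three are concurrent. We have
\begin{align*}
G_i-O-R_i&=E_i-\dv z, & G_i-O-Q_i&=E_{i+1}-\dv z,\\
G_i-W-R_i&=E_{i+2}, & G_i-W-Q_i&=E_{i+3}.
\end{align*}
So four of the intersection points are spanned by the following sections.
\begin{equation}\label{eq_quad}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
 & \ell_{R_i} & \ell_{Q_i}\\ \hline
\ell_O & z\psi_i & z\psi_{i+1}\\
\ell_W & \psi_{i+2} & \psi_{i+3}
\end{array}
\end{equation}
Each entry lies on the line of its row, on the line of its column, and on neither of the other two. Among any three entries, two span the line of a row and the third is off that line. Hence any three entries form a basis of $H(G_i)$, and $\psi_{i+3}$ is a unique combination of the other three, with nonzero coefficients. Evaluating at $O$, where $z$ vanishes, shows that the coefficient of $\psi_{i+2}$ is $1$. This proves \eqref{eq_psi}. Periodicity follows from \eqref{eq_bloch} and uniqueness.

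Now restrict to $Z_1$. By Lemma \ref{lem_RR}(2), this identifies $\PP H(G_i)$ with the plane of the polygon, and takes the entries of \eqref{eq_quad} to $v_i,\dots,v_{i+3}$. So these four points are in general position. Equation \eqref{eq_psi} becomes \eqref{eq_rec} for the vectors $V_i=\psi_i|_{Z_1}$. By Proposition \ref{prop_moduli}, $v$ is an element of $\Un'(F)$ with coordinates $(p,q)$. The two diagonals in \eqref{eq_diag} are $\ell_{R_i}$ and $\ell_{Q_i}$. They meet at $v(G_i-Q_i-R_i)$, which equals $v(E_i+O-Q_i)$ by \eqref{eq_z}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (-0.25,-0.4)--(2.25,3.6);
\draw (4.25,-0.4)--(1.75,3.6);
\draw (-0.45,-0.24)--(4.2,2.24);
\draw (4.45,-0.24)--(-0.2,2.24);
\draw[very thick] (0,0)--(1,1.6)--(3,1.6)--(4,0);
\foreach \p in {(0,0),(1,1.6),(3,1.6),(4,0)} \fill \p circle (2pt);
\draw[fill=white] (2,1.0667) circle (2.2pt);
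\node at (-0.35,0.15) {$v_i$};
\node at (0.45,1.5) {$v_{i+1}$};
\node at (3.6,1.5) {$v_{i+2}$};
\node at (4.5,0.15) {$v_{i+3}$};
\node at (2,0.62) {$v'_{i+1}$};
\node at (1.35,2.75) {$\ell_O$};
\node at (2.7,2.75) {$\ell_W$};
\node at (4.55,2.35) {$\ell_{R_i}$};
\node at (-0.5,2.35) {$\ell_{Q_i}$};
\end{tikzpicture}
\caption{The complete quadrilateral in $\PP H(G_i)$.}
\label{fig_quad}
\end{figure}

\subsection{Birationality}
The construction of $(p,q)$ from $(s,L)$ commutes with field extension. Applied to the generic point of $\cA$, it defines a rational map
\[
\Phi\colon\cA\dashrightarrow\Gm^{2n}\supset\Tw .
\]

\begin{thm}\label{thm_birational}
The map $\Phi$ is birational.
\end{thm}

\begin{proof}
Let $F=k(\cA)$, let $(s,L)$ be the generic point, and let $K\subset F$ be the subfield generated over $k$ by the $p_i$ and $q_i$. We show that $(s,L)$ is defined over $K$.

\emph{The curve.} Put
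\[
T(z)=\Lambda_{n-1}\cdots\Lambda_1\Lambda_0,\qquad
\Lambda_i=\begin{bmatrix}0&1&0\\0&0&1\\zq_i&zp_i&1\end{bmatrix},\qquad
\Psi=\begin{bmatrix}1\\ \psi_1/\psi_0\\ \psi_2/\psi_0\end{bmatrix}.
\]
Equations \eqref{eq_psi} and \eqref{eq_bloch} give $T(z)\Psi=w\Psi$ over the function field $F(\Gamma)=F(z,w)$. This field has degree $3$ over $F(z)$. So the characteristic polynomial of $T(z)$ is the minimal polynomial of $w$ over $F(z)$, namely
\begin{equation}\label{eq_charpoly}
\det\bigl(\lambda-T(z)\bigr)=z^{2m}P(z,\lambda/z^m)=\lambda^3-a(z)\lambda^2+z^{n-m}b(z)\lambda-cz^n .
\end{equation}
The left side lies in $K[z,\lambda]$, so all the coefficients $a_j,b_j,c$ lie in $K$.

\emph{The marking.} This step is needed only for even $n$. Evaluate \eqref{eq_psi}, as an identity between sections of $L(G_i)$, at $Q_i$ and at $R_i$. By \eqref{eq_quad}, exactly two terms survive each time, and
\[
\frac{\psi_{i+2}}{z\psi_i}(Q_i)=-q_i,\qquad\frac{\psi_{i+3}}{z\psi_{i+1}}(R_i)=p_i .
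\]
Multiply these equations over $i=j,j+2,\dots,j+n-2$. By \eqref{eq_bloch}, both products of functions telescope to $w/z^m=u$. Hence
\begin{equation}\label{eq_casimir}
\kappa_j=\prod_{l=0}^{m-1}(-q_{j+2l}),\qquad\rho_j=\prod_{l=0}^{m-1}p_{j+2l}.
\end{equation}
Thus $s\in\tS(K)$ for either parity of $n$. So $\Gamma$ and its marked points come from a marked curve $\Gamma_K$ over $K$.

\emph{The line bundle.} The cubic \eqref{eq_charpoly} is irreducible and its quadratic coefficient is nonzero, so it is separable. Hence $w$ is a simple eigenvalue of $T(z)$. Then $\Psi$ is the only solution with first entry $1$ of a linear system over $K(\Gamma_K)$, so its entries lie in $K(\Gamma_K)$. The map
\[
\phi=[z\psi_0:z\psi_1:\psi_2]\colon\Gamma\to\PP^2
\]
is therefore defined over $K$. It is a morphism because $\Gamma_K$ is a smooth curve. Its three components form a basis of $H(G_0)$, and $L(G_0)$ has no base points by Lemma \ref{lem_RR}(2). So $L\cong\phi^*\cO(1)\otimes\cO_\Gamma(-G_0)$, and this bundle comes from $\Gamma_K$.

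We have shown that the generic point $\Spec F\to\cA$ factors through $\Spec K$. This means that every rational function on $\cA$ lies in $K$, that is, $F=K$. By \eqref{eq_dim}, $F$ has transcendence degree $2n$. So its $2n$ generators $p_i,q_i$ are algebraically independent, and $\Phi^*\colon k(\Gm^{2n})\to F$ is an isomorphism.
\end{proof}

We define the \emph{spectral transform} to be $\delta=\Phi^{-1}\colon\Tw\dashrightarrow\cA$. The proof describes it explicitly, by \eqref{eq_charpoly}, \eqref{eq_casimir}, and the eigenvector $\Psi$.

\subsection{The dynamics}
For $s\in\tS$, let $\bar s$ be the same marked curve with $R_0$ and $R_1$ interchanged. Thus $\bar s=s$ for odd $n$, and $s\mapsto\bar s$ is the deck involution of $\tS\to S$ for even $n$. Define an automorphism of $\cA$ over $S$ by
\[
\sigma(s,L)=\bigl(\bar s,\,L(O-R_1)\bigr),
\]
where $R_1$ refers to the marking $s$. It preserves nonspecial points.

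\begin{thm}\label{thm_dynamics}
We have $f\circ\Phi=\Phi\circ\sigma$.
\end{thm}

\begin{proof}
Let $v$ be the polygon of the generic point $(s,L)$. By \eqref{eq_diag}, its pentagram image has vertices
\[
v'_i=v(E_{i-1}+O-Q_{i-1})=v(E_i+O-R_{i+1}).
\]
The divisors attached to the marking $\bar s$ satisfy $\bar E_0=0$ and $\bar E_{i+1}=\bar E_i+R_{i+1}-Q_i$. It follows that
\[
\bar E_i+O-R_1=E_i+O-R_{i+1},
\]
since the two sides agree for $i=0$ and have the same increments. The polygon of $\sigma(s,L)$ has vertices $v(\bar E_i+O-R_1)$, so it is $v'$. Since $\Phi$ and $\Phi\circ\sigma$ are birational, both $v$ and $v'$ represent the generic point of $\Tw$. So $f$ is a well-defined birational map, and $f\circ\Phi=\Phi\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2) and (3)]
Part (2) follows from Theorems \ref{thm_birational} and \ref{thm_dynamics}. For (3), let $\cJ=\Pic^0_{\Gamma/S}$. Its fibers are Jacobians of dimension $g$, and $g$ is given by Proposition \ref{prop_curve}. The map $L\mapsto L(-gO)$ identifies $\cA$ with $\tS\times_S\cJ$.

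For odd $n$, we have $\cA=\cJ$, and $\sigma$ is translation by the section $[O-R_0]$. For even $n$, the fiber of $\cA\to S$ consists of the two Jacobians over $s$ and $\bar s$, and $\sigma$ maps each isomorphically to the other. Moreover,
\[
\sigma^2(s,L)=\bigl(s,\,L(2O-R_0-R_1)\bigr).
\]
The divisor $R_0+R_1=Z_\infty-W$ is defined over $S$, so $[2O-R_0-R_1]$ is a section of $\cJ\to S$.
\end{proof}

\begin{remark}
Definition \ref{def_polygon} follows the labelling of \cite{OST,Sol}. The formulas in \cite[Section 4]{Wei} and \cite{Izo} instead give the index $i$ to the point $\overline{v_iv_{i+2}}\cap\overline{v_{i+1}v_{i+3}}$. Theorem \ref{thm_main} holds for that map too. By \eqref{eq_diag}, its $i$-th vertex is $v(E_i+O-Q_i)$. So the same proof applies when $\sigma$ interchanges $Q_0,Q_1$ and twists $L$ by $O-Q_0$, and $S$ is the cover of $S_0$ that orders $\rho_0,\rho_1$.
\end{remark}

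\end{document}
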